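\documentclass[11pt]{article}
\usepackage{fullpage, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{outer-again}{Theorem~\ref{outer-thm}}
\newtheorem*{minor-again}{Theorem~\ref{minor-thm}}

\newcommand\vph{\varphi}
\newcommand\chisl{\chi^{\star}_{\ell}}
\newcommand\chisc{\chi^{\star}_{c}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{Correspondence Packing of Planar Graphs by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a list of $k$ colors at each vertex of a graph $G$, a packing is a family of $k$ proper
colorings from these lists, no two of which agree at any vertex. The least $k$ that guarantees a
packing is $\chisl(G)$, and the analogous number for correspondence coloring is $\chisc(G)$.
Cranston and Smith-Roberge, and independently Cambie, Cames van Batenburg, and Zhu, proved that
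$\chisl(G)\le\chisc(G)\le 8$ for every planar graph $G$. We prove this by one short induction that
deletes a vertex of the outer face. The proof uses neither Euler's formula nor Hall's Theorem.
It also avoids the arboricity theorem of Nash-Williams, on which the shortest previous proof
depends.
\end{abstract}

\section{Definitions and Introduction}
\label{intro-sec}

In list coloring, every vertex $v$ of a graph $G$ has its own set $L(v)$ of colors, and an
\emph{$L$-coloring} is a proper coloring that takes the color of each $v$ from $L(v)$. Usually one
such coloring is enough. How long must the lists be if we want to use up all of their colors?
When each list has size $k$, an \emph{$L$-packing} is a family of $k$ $L$-colorings, no two of which
agree at any vertex. The \emph{list packing number} $\chisl(G)$ is the least $k$ such that lists of
size $k$ always admit a packing. All of our graphs are finite and simple, and
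$[k]:=\{1,\ldots,k\}$.

We work with correspondence coloring~\cite{DP}, in which each edge has its own rule for which
colors conflict. A \emph{$k$-cover} $\sigma$ of $G$ gives each ordered pair $(v,w)$ of adjacent
vertices a permutation $\sigma_{vw}$ of $[k]$, where $\sigma_{wv}=\sigma_{vw}^{-1}$.
A \emph{$\sigma$-coloring} is a function $\vph:V(G)\to[k]$ with $\vph(w)\ne\sigma_{vw}(\vph(v))$ for
every edge $vw$. A \emph{$\sigma$-packing} is a sequence $\vph_1,\ldots,\vph_k$ of
$\sigma$-colorings, no two of which agree at any vertex. The \emph{correspondence packing number}
$\chisc(G)$ is the least $k$ for which every $k$-cover of $G$ has a packing.
Every graph satisfies\footnote{Number the colors in each list from 1 to $k$. Let $\sigma_{vw}$ be
any permutation that sends the number at $v$ of each color in $L(v)\cap L(w)$ to its number at $w$.
Each $\sigma$-packing then gives an $L$-packing.} $\chisl(G)\le\chisc(G)$.

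Both parameters were introduced by Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCvBDK}.
They showed that $\chisc(G)\le 2d$ when $G$ is $d$-degenerate, which gives the bound 10 for planar
graphs. Cranston and Smith-Roberge~\cite{CSR} and, independently, Cambie, Cames van Batenburg, and
Zhu~\cite{CCvBZ} lowered this to 8.

\begin{thm}
\label{main-thm}
Every planar graph $G$ satisfies $\chisc(G)\le 8$.
\end{thm}

We know of three earlier proofs. The one in~\cite{CSR} combines a structural theorem of Borodin with
a long analysis of 1-factors in subgraphs of $K_{8,8}$. The one in~\cite{CCvBZ} applies to all graphs
with maximum average degree less than 6, and is computer-assisted. By far the shortest is a recent
second proof by Cambie, Cames van Batenburg, and Zhu~\cite{arb}. They show that adding the edges of
a forest at most doubles $\chisc$, and iterate this to get $\chisc(G)\le 2^r$ when $G$ is a union of
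$r$ forests. To split a planar graph into three forests, they invoke the bound $3n-6$ on the number
of edges and the arboricity theorem of Nash-Williams~\cite{NW}.

Our proof needs no decomposition theorem and no count of edges. It builds the packing directly,
one vertex at a time, and every vertex is handled in the same way. The key is to prove slightly
more. Call a vertex of a plane graph \emph{outer} if it lies on the boundary of the outer face.

\begin{thm}
\label{outer-thm}
Let $G$ be a plane graph with an $8$-cover $\sigma$. For each outer vertex $x$, fix a set
$S(x)\subseteq[8]$ of size $4$. Then $G$ has a $\sigma$-packing $\vph_1,\ldots,\vph_8$ such that
$\{\vph_1(x),\ldots,\vph_4(x)\}=S(x)$ for every outer vertex $x$.
\end{thm}

Theorem~\ref{main-thm} follows by taking any plane embedding and any sets $S(x)$. The same induction
also gives the following extension, which was proved by other means in~\cite{CCvBZ,arb}.

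\begin{thm}
\label{minor-thm}
Every $K_5$-minor-free graph $G$ satisfies $\chisc(G)\le 8$.
\end{thm}

The whole proof of Theorems~\ref{main-thm} and~\ref{outer-thm} consists of the two small lemmas in
Section~\ref{tools-sec} and the induction in Section~\ref{planar-sec}. We prove
Theorem~\ref{minor-thm} in Section~\ref{minor-sec}, and Section~\ref{open-sec} lists two open
problems.
\bigskip

The closest earlier work is~\cite{arb}. The idea of removing all conflicts on an edge by splitting
the colors at its two ends into opposite halves is the idea behind the Key Lemma of that paper.
Strengthening the induction hypothesis on the outer face is Thomassen's method~\cite{thomassen};
Cames van Batenburg, Cranston, and Kardo\v{s}~\cite{CCK} used it to find three disjoint colorings
for every 6-cover of a planar graph. Our order of deleting vertices is a loose form of the
canonical ordering of de~Fraysseix, Pach, and Pollack~\cite{FPP}. When unrolled, the induction
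splits $G$ into a forest and a 2-degenerate graph, as Schnyder's trees~\cite{schnyder} also do.
What we add is the hypothesis in Theorem~\ref{outer-thm}, which lets one induction replace both
the decomposition and the iterated Key Lemma. Our argument does not recover the results
of~\cite{arb} on general graphs of small arboricity.

\subsection{Key Tools}
\label{tools-sec}

Both lemmas below are known, and we prove them to keep the argument self-contained. The first is
the case $d=2$ of the matching step behind the bound $2d$ in~\cite{CCvBDK}.

\begin{lem}
\label{matching-lem}
If $M_1$ and $M_2$ are matchings in $K_{4,4}$, then some $1$-factor of $K_{4,4}$ is disjoint from
both.
\end{lem}

\begin{proof}
Label the parts $a_1,\ldots,a_4$ and $b_1,\ldots,b_4$ so that $M_1\subseteq\{a_ib_i: i\in[4]\}$.
The 4-cycles $a_1b_3a_2b_4$ and $a_3b_1a_4b_2$ partition the vertices and avoid $M_1$. A matching
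cannot meet both 1-factors of a 4-cycle, so in each cycle we can choose a 1-factor that
avoids $M_2$.
\end{proof}

The second is the familiar fact that an outerplanar graph has a vertex of degree at most 2.

\begin{lem}
\label{outer-lem}
Every nonempty plane graph has an outer vertex with at most two outer neighbors.
\end{lem}

\begin{proof}
Place a new vertex $z$ in the outer face and join it, without crossings, to all outer vertices.
Call these $v_1,\ldots,v_n$, in the order of their edges around $z$. If there is no edge $v_iv_j$ with
$j\ge i+2$, then $v_1$ works. Otherwise, choose such an edge with $j-i$ minimum. The triangle
$zv_iv_j$ separates $v_{i+1}$ from each $v_h$ with $h<i$ or $h>j$. So, by minimality, the outer
neighbors of $v_{i+1}$ lie in $\{v_i,v_{i+2}\}$.
\end{proof}

\section{Planar Graphs with Lists of Size 8}
\label{planar-sec}

We now restate and prove Theorem~\ref{outer-thm}, and hence Theorem~\ref{main-thm}.

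\begin{outer-again}
Let $G$ be a plane graph with an $8$-cover $\sigma$. For each outer vertex $x$, fix a set
$S(x)\subseteq[8]$ of size $4$. Then $G$ has a $\sigma$-packing $\vph_1,\ldots,\vph_8$ such that
$\{\vph_1(x),\ldots,\vph_4(x)\}=S(x)$ for every outer vertex $x$.
\end{outer-again}

\begin{proof}
We induct on $|V(G)|$, starting from the empty graph. By Lemma~\ref{outer-lem}, choose an outer
vertex $v$ with at most two outer neighbors, and let $W$ be the set of its other neighbors.
The outer vertices of $G-v$ include all of $W$ and all outer vertices of $G$ except $v$.
Keep the sets $S(x)$ already given, and let
\[
S(w):=[8]\setminus\sigma_{vw}(S(v))\qquad\text{for each } w\in W.
\]
Give any remaining outer vertex of $G-v$ an arbitrary set of size 4. By induction, $G-v$ has a
$\sigma$-packing $\vph_1,\ldots,\vph_8$ that respects all of these sets.

To extend this packing to $v$, form a bipartite graph $H$ by joining each of
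$\vph_1,\ldots,\vph_4$ to the colors in $S(v)$, and each of $\vph_5,\ldots,\vph_8$ to the colors in
$[8]\setminus S(v)$. So $H$ consists of two copies of $K_{4,4}$. A neighbor $u$ of $v$ forbids
$\vph_i$ from using at $v$ exactly one color, namely $\sigma_{uv}(\vph_i(u))$. These eight forbidden
pairs form a matching $M_u$ between colorings and colors. If $w\in W$, then
\[
i\le 4 \iff \vph_i(w)\in S(w) \iff \sigma_{wv}(\vph_i(w))\notin S(v),
\]
so $M_w$ contains no edge of $H$. At most two neighbors of $v$ lie outside $W$. Thus
Lemma~\ref{matching-lem}, applied to each copy of $K_{4,4}$, gives a 1-factor of $H$ that avoids
every $M_u$. Let $\vph_i(v)$ be the color that this 1-factor matches to $\vph_i$. The result is a
$\sigma$-packing of $G$ with $\{\vph_1(v),\ldots,\vph_4(v)\}=S(v)$.
\end{proof}

\section{$K_5$-Minor-Free Graphs with Lists of Size 8}
\label{minor-sec}

This section is not needed for Theorem~\ref{main-thm}. Here the neighborhood of a fixed vertex takes
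the place of the outer face. In place of Lemma~\ref{outer-lem} we use a theorem of
Dirac~\cite{dirac}: every nonempty graph with no $K_4$-minor has a vertex of degree at most 2.

\begin{minor-again}
Every $K_5$-minor-free graph $G$ satisfies $\chisc(G)\le 8$.
\end{minor-again}

\begin{proof}
Let $J$ be a connected $K_5$-minor-free graph, let $z\in V(J)$, and let $\sigma$ be an 8-cover of
$J-z$. Fix a set $S(x)\subseteq[8]$ of size 4 for each $x\in N(z)$. We claim that $J-z$ has a
$\sigma$-packing with $\{\vph_1(x),\ldots,\vph_4(x)\}=S(x)$ for all $x\in N(z)$. The theorem follows
by applying this claim to each component of $G$, with a new leaf $z$ attached.

We induct on $|V(J)|$; the claim is trivial when $V(J)=\{z\}$. Otherwise $N(z)$ is nonempty and
induces a graph with no $K_4$-minor, so some $v\in N(z)$ has at most two neighbors in $N(z)$.
Let $W:=N(v)\setminus(N(z)\cup\{z\})$, and let $S(w):=[8]\setminus\sigma_{vw}(S(v))$ for each
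$w\in W$. Contracting the edge $zv$ into $z$ gives a smaller connected $K_5$-minor-free graph, in
which $z$ has neighborhood $(N(z)\setminus\{v\})\cup W$. By induction, $J-z-v$ has a
$\sigma$-packing that respects the sets on this neighborhood. In $J-z$, at most two neighbors of $v$
lie outside $W$. So the packing extends to $v$ by the second paragraph of the proof of
Theorem~\ref{outer-thm}.
\end{proof}

\section{Open Problems}
\label{open-sec}

We close with two questions from earlier papers.

\begin{enumerate}
\item What is the maximum of $\chisc$ over planar graphs? It is conjectured in~\cite{CCK} that
$\chisc(G)\le 6$ for every $K_5$-minor-free graph $G$, and a planar graph with $\chisc(G)=6$ is
announced in~\cite{arb}. One might try to use fewer colors in Section~\ref{planar-sec} by letting $v$
reserve disjoint 4-cycles, rather than copies of $K_{4,4}$. However, $K_{4,4}$ is the union of two
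vertex-disjoint 4-cycles and two matchings, and $K_{k,k}-E(K_{4,4})$ has no 1-factor when
$k\in\{6,7\}$. So a vertex that must avoid two reserved 4-cycles can be blocked by its two outer
neighbors, and a further idea is needed.

\item Is there a similarly short proof that $\chisc(G)\le 8$ whenever $G$ has maximum average degree
less than 6? This bound is proved in~\cite{CCvBZ}, and a simpler proof is requested in~\cite{arb}.
\end{enumerate}

{\small
\begin{thebibliography}{99}

\bibitem{CCvBDK}
S.~Cambie, W.~Cames van Batenburg, E.~Davies, and R.~J. Kang.
Packing list-colorings.
\emph{Random Structures Algorithms} 64 (2024), 62--93.

\bibitem{CCvBZ}
S.~Cambie, W.~Cames van Batenburg, and X.~Zhu.
Disjoint list-colorings for planar graphs.
arXiv:2312.17233.

\bibitem{arb}
S.~Cambie, W.~Cames van Batenburg, and X.~Zhu.
List packing for graphs with small arboricity.
arXiv:2611.24832.

\bibitem{CCK}
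W.~Cames van Batenburg, D.~W. Cranston, and F.~Kardo\v{s}.
Disjoint correspondence colorings for $K_5$-minor-free graphs.
arXiv:2602.16692.

\bibitem{CSR}
D.~W. Cranston and E.~Smith-Roberge.
List packing and correspondence packing of planar graphs.
arXiv:2401.01332.

\bibitem{dirac}
G.~A. Dirac.
A property of 4-chromatic graphs and some remarks on critical graphs.
\emph{J. London Math. Soc.} 27 (1952), 85--92.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of
lengths 4 to 8.
\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{FPP}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica} 10 (1990), 41--51.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Decomposition of finite graphs into forests.
\emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{schnyder}
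W.~Schnyder.
Planar graphs and poset dimension.
\emph{Order} 5 (1989), 323--343.

\bibitem{thomassen}
C.~Thomassen.
Every planar graph is 5-choosable.
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\end{thebibliography}
}

\end{document}
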